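\documentclass[twoside,letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ddt}{\tfrac{\mathrm D}{\mathrm dt}}
\newcommand{\Dds}{\tfrac{\mathrm D}{\mathrm ds}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Brake Orbits, Homoclinics and Geodesic Chords]
{Brake Orbits, Homoclinics and Orthogonal Geodesic Chords via the
Hamilton--Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The search for brake orbits and homoclinics of a natural Hamiltonian system
can be reduced, by a theorem of Giamb\`o, Giannoni and Piccione, to the search
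for orthogonal geodesic chords in a domain with regular and strongly concave
boundary. We give a short proof of this reduction, in both cases and for data
of class $C^2$. No functional is minimized. We solve the Hamilton--Jacobi
equation near the set where the Jacobi metric degenerates, observe that the
solution is the Jacobi distance, and read the concavity of its level sets from
a single formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brake orbits and homoclinic orbits are among the most studied motions of a
conservative mechanical system. The former run back and forth between two
points where the velocity vanishes; the latter tend to the same equilibrium in
the past and in the future. If $g$ is the kinetic metric and $V$ the potential,
the Maupertuis--Jacobi principle identifies the motions of energy $E$ with the
geodesics of $g_E=2(E-V)g$, and so opens their study to Riemannian methods. The
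obstacle is that both kinds of orbit reach, in finite or infinite time, the
level $\Sigma=V^{-1}(E)$, where $g_E$ vanishes.

Giamb\`o, Giannoni and Piccione \cite{GGP} overcame this obstacle by deleting
from the potential well the points within a small Jacobi distance of $\Sigma$.
The domain that remains has a strongly concave boundary of class $C^2$, and its
orthogonal geodesic chords can be continued up to $\Sigma$. This is
\cite[Theorem~5.9]{GGP} when $E$ is a regular value, and
\cite[Theorem~5.19]{GGP} when $\Sigma$ contains a nondegenerate maximum point
of $V$. The reduction underlies the work on Seifert's conjecture in
\cite{GGPdisks,GGPseifert}, and its first half was extended in \cite{CG} to
Hamiltonians that are even and convex in the momenta.

The proof in \cite{GGP} starts from the distance. In each of the two cases one
shows that the degenerate length functional has minimizers, that they are
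unique, and that the minimum value can be differentiated; the Hessian is then
estimated along Jacobi geodesics. The homoclinic case also requires exponential
decay estimates. The later treatment of the regularity of the distance in
\cite{GGPmorse} is variational too.

The idea of this paper is to deal with the distance last. The velocities of the
trajectories issuing from $\Sigma$ form a $C^1$ vector field $X$, and $X$ is
the gradient of a function $S$. Thus $S$ is of class $C^2$ from the start, and
it solves $|\nabla S|^2=2(E-V)$, which forces it to be the distance. Moreover,
if $B=\nabla X$ and $n=X/|X|$, the Hessian of $S$ in the Jacobi metric takes on
a unit vector $v\perp n$ the value
\[
g(Bv,v)+g(Bn,n).
\]
At a nondegenerate maximum, $B$ is positive definite. At a regular point of
$\Sigma$, the product of $B$ with the elapsed time tends to the projection onto
the normal line. In both cases concavity follows at once, and none of the steps
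listed in the previous paragraph is needed.

The ingredients have a long history. Comparing lengths with a solution of the
Hamilton--Jacobi equation is the classical method of fields of extremals. The
collar formed by the trajectories that start at rest, with its minimizing and
orthogonality properties, is due to Seifert \cite{Seifert}, and for smooth data
much of the regular case is implicit in his work; see \cite[Section~2]{Mont}
and \cite{Kozlov}. The fact that the distance from a nondegenerate equilibrium
generates the unstable manifold is familiar, for smooth data, from the study of
the Agmon metric \cite{HS}. Two devices are shared with \cite{GGP}: the use of
$t^2$ as a collar coordinate, and the inversion of Newton's operator on a half
line, which is the Perron--Irwin method \cite{Irwin}. Our contribution is the
arrangement that treats the two cases together, and the concavity argument
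above. No result of \cite{GGP} is used.

The two reduction theorems are Theorem~\ref{thm:brake}, for brake orbits, and
Theorem~\ref{thm:homoclinic}, for homoclinics. Their analytic part rests only
on the inverse function theorem and on basic facts about differential equations
and geodesics. One clause of the second theorem, namely that the domain is an
annulus, is purely topological and is stated in \cite{GGP} without a separate
argument. We deduce it from the Poincar\'e and annulus theorems;
Remark~\ref{rem:topology} explains why the hypothesis calls for results of this
kind.

\section{The Jacobi Metric and Concavity}

Let $M$ be a manifold of dimension $m\ge2$, with a Riemannian metric $g$ and a
function $V$, both of class $C^2$. The symbols $|\cdot|$, $\nabla$ and $\Ddt$
refer to $g$. Given $E\in\R$, set
\[
u=E-V,\qquad \Omega_E=\{u>0\},\qquad \Sigma=\{u=0\},\qquad
N=\Omega_E\cup\Sigma .
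\]
We assume throughout that $N$ is compact, that $\Sigma\neq\emptyset$, and that
one of the following holds:
\begin{itemize}
\item[(B)] $\dd u\ne0$ at every point of $\Sigma$;
\item[(H)] $\Sigma$ contains a nondegenerate maximum point $x_0$ of $V$, and
$\dd u\ne0$ at every other point of $\Sigma$.
\end{itemize}
Put $\Sigma_1=\Sigma$ in case (B) and $\Sigma_1=\Sigma\setminus\{x_0\}$ in case
(H). Since $x_0$ is isolated in $\Sigma$, in both cases $N=\overline\Omega_E$
is a compact $C^2$ manifold with boundary $\Sigma_1$.

By a \emph{trajectory} we mean a solution of Newton's equation with energy $E$:
\begin{equation}\label{eq:newton}
\Ddt\dot q=\nabla u(q),\qquad |\dot q|^2=2u(q).
\end{equation}
Newton's equation has $C^1$ coefficients, so $(q,\dot q)$ is a $C^1$ function
of the time and of the initial data.

The \emph{Jacobi metric} is $g_E=2ug$. It is a $C^2$ Riemannian metric on
$\Omega_E$, and we write $\mathrm H_E^f$ for the Hessian of a function $f$ with
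respect to it. Its geodesics $x:\left]\alpha,\beta\right[\to\Omega_E$, always
affinely parameterized, are exactly the $H^1_{\mathrm{loc}}$ curves such that
\begin{equation}\label{eq:weak}
\int_\alpha^\beta\Big(u(x)\,g\big(x',\Dds W\big)
+\tfrac12|x'|^2g\big(\nabla u(x),W\big)\Big)\,\dd s=0
\end{equation}
for all compactly supported test fields $W$.

For $y\in N$, the \emph{Jacobi distance} $d(y)$ is the infimum of the
$g_E$-lengths of the $H^1$ curves in $N$ from $y$ to $\Sigma$. Note that
\begin{equation}\label{eq:dzero}
d(y)\to0\quad\text{as $y$ tends to a point of $\Sigma$,}
\end{equation}
because $u$ is bounded on $N$, and a $g$-short curve from $y$ to $\Sigma$ stays
in $N$ until it first meets $\Sigma$.

\begin{defin}\label{def:concave}
Let $\Omega$ be an open set with $\overline\Omega\subset\Omega_E$, given near
its boundary by $f>0$, where $f$ is of class $C^2$ and $\dd f\ne0$. The set
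$\overline\Omega$ is \emph{strongly concave} if $\mathrm H^f_E$ is positive
definite on $T(\partial\Omega)$. An \emph{orthogonal geodesic chord} in
$\overline\Omega$ is a $g_E$-geodesic $x:[0,1]\to\overline\Omega$ that maps
$\left]0,1\right[$ into $\Omega$ and meets $\partial\Omega$ orthogonally at
both ends.
\end{defin}

\begin{rem}
The Jacobi metric of \cite{GGP} differs from ours by a constant factor, which
only rescales $d$. Definition~\ref{def:concave} is the form of strong concavity
given in \cite[Remark~2.4]{GGP} and used in the proofs there. It says that the
second fundamental form for the inward normal is negative definite, as in
\cite[Definition~1.2]{GGPdisks}; the opposite sign in
\cite[Definition~2.3]{GGP} is a misprint. Likewise, since $d\ge0$, the interval
$\left]-\delta_*,0\right[$ in the two theorems of \cite{GGP} must be read as
$\left]0,\delta_*\right[$.
\end{rem}

\section{The Hamilton--Jacobi Equation}

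We need two identities. The first is the mechanical form of the Gauss lemma.

\begin{lem}\label{lem:gauss}
Let $t\mapsto q(t,s)$ be a family of trajectories, with $(q,\dot q)$ of class
$C^1$ in $(t,s)$. Then
\[
\partial_s\int_a^b2u(q)\,\dd t=\Big[g(\dot q,\partial_sq)\Big]_{t=a}^{t=b}.
\]
\end{lem}

\begin{proof}
Since $\partial_s\dot q$ is continuous, $\Ddt\partial_sq$ exists and equals
$\Dds\dot q$. By \eqref{eq:newton},
\[
\partial_t\,g(\dot q,\partial_sq)
=g(\nabla u,\partial_sq)+\tfrac12\partial_s|\dot q|^2
=\partial_s\big(2u(q)\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:hessian}
Let $S$ be a $C^2$ solution of $|\nabla S|^2=2u$ on an open subset of
$\Omega_E$. Set $X=\nabla S$, $n=X/|X|$ and $Bv=\nabla_vX$. Then:
\begin{enumerate}
\item $BX=\nabla u$;
\item the $g_E$-gradient $Z=X/(2u)$ of $S$ has unit $g_E$-length, and its
integral curves are $g_E$-geodesics;
\item for every $v\perp n$ with $|v|=1$,
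\begin{equation}\label{eq:hessian}
\mathrm H^S_E(v,v)=g(Bv,v)+g(Bn,n).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating $|X|^2=2u$ gives $g(Bw,X)=\dd u(w)$ for all $w$, and (1)
follows because $B$ is symmetric. The same computation in the metric $g_E$,
applied to $g_E(Z,Z)=1$, gives (2). Finally, write $g_E=e^{2h}g$, so that
$\nabla h=\nabla u/(2u)=BX/|X|^2$. The formula for the Levi-Civita connection
of a conformal metric yields
\[
\mathrm H^S_E(v,v)=g(Bv,v)-2\,\dd h(v)\,\dd S(v)+|v|^2g(\nabla h,X).
\]
This is \eqref{eq:hessian} when $\dd S(v)=0$ and $|v|=1$.
\end{proof}

The next definition collects what we shall use about such a solution.

\begin{defin}\label{def:action}
Let $K$ be one of the sets $\Sigma_1$, $\{x_0\}$, $\Sigma$. A \emph{local
action} at $K$ is a continuous function $S\ge0$ on a relatively open subset $U$
of $N$ such that $S^{-1}(0)=U\cap\Sigma=K$, the set $\{S\le c\}$ is compact for
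small $c>0$, and the following hold on $U\setminus K$:
\begin{itemize}
\item[(A1)] $S$ is of class $C^2$ and $|\nabla S|^2=2u$;
\item[(A2)] every maximal backward orbit of $\nabla S$ converges to a point of
$K$, and does so in finite time if that point lies in $\Sigma_1$;
\item[(A3)] $\mathrm H^S_E$ is positive definite on $\ker\dd S$.
\end{itemize}
\end{defin}

These properties survive the restriction of $S$ to $\{S<c\}$, and these sets
shrink to $K$ as $c\to0$. Hence, in case (H), a local action at $\Sigma_1$ and
one at $x_0$ may be taken with disjoint domains. Together they form a local
action at $\Sigma$.

\section{Construction of the Local Actions}

\subsection{The action near the regular part of the level}

\begin{prop}\label{prop:regular}
There is a local action $S$ at $\Sigma_1$. For small $c>0$, the set
$\{S\le c\}$ is homeomorphic to $\Sigma_1\times[0,c]$, with $S$ as the second
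coordinate.
\end{prop}

\begin{proof}
For $Q\in\Sigma_1$, let $q(t,Q)$ be the trajectory that starts at rest from
$Q$; it stays in $N$ by \eqref{eq:newton}. Put $\tau=t^2/2$ and
$\Phi(Q,\tau)=q(t,Q)$ for small $t\ge0$. In a chart of $M$, and with local
coordinates $Q^i$ on $\Sigma_1$, the partial derivatives of $\Phi$ are
\[
J_i=\frac{\partial q}{\partial Q^i},\qquad
Y=\frac{\dot q(t,Q)}{t}=\int_0^1\ddot q(\theta t,Q)\,\dd\theta .
\]
They are continuous up to $t=0$, where the $J_i$ form a basis of $T_Q\Sigma_1$
and $Y=\nabla u(Q)$ is an inward normal. Also $\Phi(Q,0)=Q$. By the inverse
function theorem and the compactness of $\Sigma_1$, for small $\varepsilon$ the
map $\Phi$ is a $C^1$ diffeomorphism from
$\Sigma_1\times\left[0,\varepsilon\right[$ onto an open neighborhood $U$ of
$\Sigma_1$ in $N$, with $U\cap\Sigma=\Sigma_1$. Define on $U$
\[
X\big(q(t,Q)\big)=\dot q(t,Q),\qquad
S\big(q(t,Q)\big)=\int_0^t2u\big(q(\theta,Q)\big)\,\dd\theta .
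\]
Both are continuous, and of class $C^1$ where $t>0$. We have
$\partial_tS=g(X,\dot q)$ by \eqref{eq:newton}, and
$\partial S/\partial Q^i=g(X,J_i)$ by Lemma~\ref{lem:gauss}, since
$\dot q(0,Q)=0$. Thus $\nabla S=X$, which gives (A1) and (A2).

For (A3), apply $tB$ to the frame $(Y,J_1,\dots,J_{m-1})$:
\[
tBY=BX=\nabla u,\qquad tBJ_i=t\,\frac{\mathrm D\dot q}{\partial Q^i}.
\]
The frame and the right-hand sides are continuous up to $t=0$. Therefore $tB$
extends continuously to $\Sigma_1$, where it fixes $\nabla u$ and annihilates
$T\Sigma_1$. The field $n=Y/|Y|$ extends too, as the unit normal. By
\eqref{eq:hessian}, the function $t\,\mathrm H^S_E(v,v)$ extends continuously
to all unit vectors $v\perp n$ over $U$, and it equals $1$ over $\Sigma_1$. By
compactness it is positive once $\varepsilon$ is small enough.

Finally, $S$ is strictly increasing in $t$. For
$c<\min_QS\big(\Phi(Q,\varepsilon/2)\big)$, the set $\{S\le c\}$ is therefore
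compact, and $(Q,S)$ maps it continuously and bijectively onto
$\Sigma_1\times[0,c]$.
\end{proof}

\subsection{The action near the maximum point}

\begin{prop}\label{prop:maximum}
In case {\rm(H)} there is a local action $S$ at $x_0$. For small $c>0$, the set
$\{S\le c\}$ is, in a chart, a convex body with boundary $\{S=c\}$.
\end{prop}

\begin{proof}
Take coordinates in which $x_0=0$ and $g(0)$ is the identity matrix. Let $A$ be
the positive definite square root of the Hessian matrix of $u$ at $0$. Newton's
equation reads $\ddot q=f(q,\dot q)$, where $f(x,v)=\nabla u(x)-\Gamma_x(v,v)$
is of class $C^1$, $f(0,0)=0$ and $\dd f(0,0)(\xi,\eta)=A^2\xi$.

\emph{The vector field.} Let $C^k_0$ be the Banach space of $C^k$ maps
$\left]-\infty,0\right]\to\R^m$ that tend to $0$ at $-\infty$ with their
derivatives up to order $k$, with the sup norms. The map
\[
F(q)=\big(\ddot q-f(q,\dot q),\,q(0)\big)
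\]
is of class $C^1$ from a neighborhood of $0$ in $C^2_0$ to $C^0_0\times\R^m$,
and $\dd F(0)\xi=(\ddot\xi-A^2\xi,\xi(0))$. This operator is bijective. Indeed,
the solutions of $\ddot\xi=A^2\xi$ in $C^2_0$ are the curves $e^{tA}y$, and for
$w\in C^0_0$ a solution of $\ddot\xi-A^2\xi=w$ in $C^2_0$ is
\[
\xi(t)=-\tfrac12A^{-1}\int_{-\infty}^0e^{-|t-\theta|A}w(\theta)\,\dd\theta .
\]
By the inverse function theorem there are $\rho>0$ and a closed ball
$D\subset\R^m$ about $0$ such that, for $y\in D$, the equation $F(q)=(0,y)$ has
exactly one solution $q_y$ of norm less than $\rho$. The map $y\mapsto q_y$ is
of class $C^1$, and its differential at $0$ is $y\mapsto e^{tA}y$. Hence
$X(y)=\dot q_y(0)$ is a $C^1$ vector field with $X(0)=0$ and $\dd X(0)=A$.

Letting $t\to-\infty$ shows that $q_y$ has energy $E$, so $|X|^2=2u$. For
$t\le0$, the translate $q_y(t+\cdot)$ also solves Newton's equation and has norm
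less than $\rho$. By uniqueness,
\begin{equation}\label{eq:invariance}
\dot q_y(t)=X\big(q_y(t)\big)\quad\text{whenever $q_y(t)\in D$.}
\end{equation}

\emph{The function.} Let $y(s)$ be a closed piecewise $C^1$ curve in $D$, and
put $q(t,s)=q_{y(s)}(t)$. Apply Lemma~\ref{lem:gauss} on $[-T,0]$ and integrate
in $s$:
\[
\oint g\big(X(y),y'\big)\,\dd s
=\oint g(\dot q,\partial_sq)\big|_{t=-T}\,\dd s .
\]
Since $y\mapsto q_y$ is of class $C^1$ with values in $C^2_0$, the last
integrand is uniformly bounded and tends to $0$ as $T\to\infty$. The left-hand
side therefore vanishes. Thus $X=\nabla S$ for a $C^2$ function $S$ on $D$ with
$S(0)=0$.

At the origin, both $B$ and the Euclidean Hessian of $S$ equal $A$. Shrink $D$
so that both are positive definite on $D$. Then $S$ is strictly convex, with its
minimum at $0$, and \eqref{eq:hessian} gives (A3). Take
$U=\{y\in D:S(y)<\min_{\partial D}S\}$. For $y\in U$, \eqref{eq:invariance}
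shows that $S$ does not increase along $q_y$ as time runs backward, so $q_y$
never leaves $U$. Hence $q_y$ is the backward orbit of $X$ through $y$, and it
converges to $x_0$. This proves (A2). The remaining assertions follow from the
strict convexity of $S$.
\end{proof}

\section{Orthogonal Geodesic Chords and the Jacobi Distance}

By Propositions~\ref{prop:regular} and~\ref{prop:maximum}, there is a local
action $S:U\to\R$ at $\Sigma$. Fix it, and fix $c>0$ small enough for the
conclusions of those propositions to hold. For $\delta_*\in\left]0,c\right[$,
set
\[
\Omega_*=\{y\in\Omega_E:d(y)>\delta_*\}.
\]

\subsection{The action is the distance}

\begin{lem}\label{lem:distance}
We have $\{d<c\}=\{S<c\}$, and $d=S$ on this set. Consequently
$\partial\Omega_*=\{S=\delta_*\}$ is of class $C^2$, and $\overline\Omega_*$ is
strongly concave.
\end{lem}

\begin{proof}
Let $\bar S$ equal $S$ on the compact set $\{S\le c\}$, and $c$ on the rest of
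$N$. This function is continuous. By Lemma~\ref{lem:hessian}(2), its variation
along a curve in $\Omega_E$ is at most the $g_E$-length of the curve. Applying
this to a curve from $y$ to $\Sigma$, up to the first time it meets $\Sigma$, we
get $d\ge\bar S$ on $N$.

Conversely, let $q$ be the backward orbit of $\nabla S$ through
$y\in U\setminus\Sigma$. Its arc from $q(t)$ to $y$ has $g_E$-length
$S(y)-S(q(t))$, so $d(y)\le S(y)+d(q(t))$. By (A2) and \eqref{eq:dzero},
$d\le S$ on $U$.

The two inequalities prove the first assertion. The second follows from (A1)
and (A3), with $f=S-\delta_*$.
\end{proof}

\begin{lem}\label{lem:extension}
Let $x:[0,1]\to\overline\Omega_*$ be an orthogonal geodesic chord of
$g_E$-speed $\ell$, and put $\alpha=-\delta_*/\ell$, $\beta=1+\delta_*/\ell$.
Then $x$ has a continuous extension $\widehat x:[\alpha,\beta]\to N$ such that:
\begin{itemize}
\item[(i)] $\widehat x$ is a $g_E$-geodesic in $\Omega_E$ on
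$\left]\alpha,\beta\right[$, so that \eqref{eq:weak} holds;
\item[(ii)] $0<d(\widehat x(s))<\delta_*$ for
$s\in\left]\alpha,0\right[\cup\left]1,\beta\right[$;
\item[(iii)] $\widehat x(\alpha),\widehat x(\beta)\in\Sigma$.
\end{itemize}
No other continuous extension, to this or any other compact interval, satisfies
{\rm(i)} and {\rm(iii)}. Moreover, $\widehat x$ is of class $H^1$ up to each
endpoint whose image lies in $\Sigma_1$.
\end{lem}

\begin{proof}
The chord leaves $\{S=\delta_*\}$ orthogonally and enters $\{S>\delta_*\}$, so
$x'(0)=\ell Z$. Let $q:\left]-T,0\right]\to U$ be the maximal backward orbit of
$\nabla S$ through $x(0)$, and reparameterize it by
\[
s=\frac{S(q(t))-\delta_*}{\ell},\qquad \dd s=\frac{2u}{\ell}\,\dd t .
\]
By (A2), $s$ ranges over $\left]\alpha,0\right]$. The resulting curve
$\widehat x$ is an integral curve of $\ell Z$, hence a geodesic that continues
$x$. It converges to a point of $\Sigma$ as $s\to\alpha$, and along it
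$d=S=\delta_*+\ell s$. Furthermore,
\begin{equation}\label{eq:H1}
\int_\alpha^0|\widehat x'|^2\,\dd s
=\int_{-T}^0\frac{\ell^2}{2u}\cdot\frac{2u}{\ell}\,\dd t=\ell T,
\end{equation}
which is finite if the limit point lies in $\Sigma_1$. Reversing the chord
gives the extension to $[1,\beta]$.

An extension satisfying (i) and (iii) restricts, on the interior of its domain,
to the maximal geodesic of $(\Omega_E,g_E)$ that continues $x$. It is therefore
unique.
\end{proof}

\subsection{Brake orbits}

We can now prove \cite[Theorem~5.9]{GGP}.

\begin{teo}\label{thm:brake}
Suppose that $E$ is a regular value of $V$ and that $\overline\Omega_E$ is
compact. For every sufficiently small $\delta_*>0$:
\begin{enumerate}
\item $\partial\Omega_*$ is a hypersurface of class $C^2$;
\item $\overline\Omega_*$ and $\overline\Omega_E$ are homeomorphic;
\item $\overline\Omega_*$ is strongly concave for $g_E$;
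\item each orthogonal geodesic chord $x:[0,1]\to\overline\Omega_*$ has a unique
extension $\widehat x\in H^1\big([\alpha,\beta],\overline\Omega_E\big)$, for
some $[\alpha,\beta]\supset[0,1]$, that satisfies \eqref{eq:weak}, has
$0<d(\widehat x)<\delta_*$ on
$\left]\alpha,0\right[\cup\left]1,\beta\right[$, and has
$V(\widehat x(\alpha))=V(\widehat x(\beta))=E$.
\end{enumerate}
\end{teo}

\begin{proof}
Items (1) and (3) are in Lemma~\ref{lem:distance}, and (4) is
Lemma~\ref{lem:extension}. For (2), use the collar of
Proposition~\ref{prop:regular}: stretch $\Sigma_1\times[\delta_*,c]$ linearly
onto $\Sigma_1\times[0,c]$, keeping $\Sigma_1\times\{c\}$ and the complement of
the collar fixed.
\end{proof}

\subsection{Homoclinics}

To identify the topological type of $\overline\Omega_*$, and for no other
purpose, we quote two theorems.
\begin{itemize}
\item \emph{The Poincar\'e theorem.} A closed $k$-manifold that is homotopy
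equivalent to the sphere $\mathbb S^k$ is homeomorphic to it. This is classical
for $k\le2$; it is due to Perelman for $k=3$ (see \cite{MT}), and is proved in
\cite{Freedman} for $k=4$ and in \cite{Newman} for $k\ge5$.
\item \emph{The annulus theorem.} If two disjoint locally flat $(m-1)$-spheres
in $\R^m$ lie one inside the other, the closed region between them is
homeomorphic to $\mathbb S^{m-1}\times[0,1]$. This is classical for $m=2$; see
\cite{Moise} for $m=3$, \cite{Quinn} for $m=4$ and \cite{Kirby} for $m\ge5$.
\end{itemize}

The following is \cite[Theorem~5.19]{GGP}.

\begin{teo}\label{thm:homoclinic}
Let $x_0$ be a nondegenerate maximum point of $V$, let $E=V(x_0)$, and suppose
that $\{V\le E\}$ is compact. Suppose also that:
\begin{itemize}
\item[(a)] $\Omega_E\cup\{x_0\}$ is homeomorphic to an open $m$-ball;
\item[(b)] $V$ has no critical point in $V^{-1}(E)\setminus\{x_0\}$.
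\end{itemize}
For every sufficiently small $\delta_*>0$:
\begin{enumerate}
\item $\partial\Omega_*$ is of class $C^2$ and has two components, $D_0$ near
$x_0$ and $D_1$ near $V^{-1}(E)\setminus\{x_0\}$;
\item $\overline\Omega_*$ is homeomorphic to the annulus
$\mathbb S^{m-1}\times[0,1]$;
\item $\overline\Omega_*$ is strongly concave for $g_E$;
\item each orthogonal geodesic chord $x:[0,1]\to\overline\Omega_*$ with
$x(0)\in D_0$ and $x(1)\in D_1$ has a unique continuous extension
$\widehat x:[\alpha,\beta]\to\overline\Omega_E$, with $\alpha<0$ and $\beta>1$,
that is a $g_E$-geodesic on $\left]\alpha,\beta\right[$, has
$0<d(\widehat x)<\delta_*$ on
$\left]\alpha,0\right[\cup\left]1,\beta\right[$, and satisfies
$\widehat x(\alpha)=x_0$, $\widehat x(\beta)\in V^{-1}(E)\setminus\{x_0\}$. It
is of class $H^1_{\mathrm{loc}}$ on $\left]\alpha,\beta\right]$.
\end{enumerate}
\end{teo}

\begin{proof}
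The set $\{S\le\delta_*\}$ is the disjoint union of a convex body $G$ around
$x_0$ and of the collar $\Sigma_1\times[0,\delta_*]$. Put $D_0=\partial G$ and
$D_1=\Sigma_1\times\{\delta_*\}$. By (A2), the backward orbits through $D_0$
tend to $x_0$, and those through $D_1$ tend to $\Sigma_1$.
Lemmas~\ref{lem:distance} and~\ref{lem:extension} now give everything except
(2) and the connectedness of $D_1$.

Using (a), identify $N\setminus\Sigma_1$ with $\R^m$. Consider the sets
$C_r=\Sigma_1\times\left]0,r\right[$, for $0<r\le c$, and the exteriors $O_R$
of the closed balls of radius $R$ about the origin. In each family the sets
have compact complements, and every compact subset of $\R^m$ misses one of
them. So we can choose
\[
C_{r'}\subset O_{R'}\subset C_r\subset O_R .
\]
The inclusions $C_{r'}\subset C_r$ and $O_{R'}\subset O_R$ are homotopy
equivalences. Hence the middle inclusion has both a right and a left homotopy
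inverse, and is a homotopy equivalence. Thus $\Sigma_1$ has the homotopy type of
$\mathbb S^{m-1}$, and by the Poincar\'e theorem $D_1$ is a topological sphere.

The spheres $D_0$ and $D_1$ are locally flat, being $C^2$ hypersurfaces of $M$.
The complement of $D_1$ in $\R^m$ is the disjoint union of the open sets
$C_{\delta_*}$ and $\Omega_*\cup G$, and the latter is bounded. By the
Jordan--Brouwer theorem it is the inside of $D_1$; in the same way, the interior
of $G$ is the inside of $D_0$. So $\overline\Omega_*$ is the closed region
between the two spheres, and the annulus theorem gives (2).
\end{proof}

\begin{rem}
By the Maupertuis--Jacobi principle, the time change
$\dd t=\ell\,\dd s/(2u)$ turns $\widehat x$ into a trajectory. In
Theorem~\ref{thm:brake} it comes to rest at both ends in finite time, and
reflection in time makes it a brake orbit. In Theorem~\ref{thm:homoclinic} it
leaves $x_0$ at $t=-\infty$ and comes to rest on $\Sigma_1$, and reflection makes
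it a homoclinic orbit. In this case $T=\infty$ in \eqref{eq:H1}, so the
$H^1_{\mathrm{loc}}$ regularity in \cite[Theorem~5.19]{GGP} has to be understood
away from $\alpha$, as we have stated it.
\end{rem}

\begin{rem}\label{rem:topology}
The two topological theorems are needed only because (a) concerns the interior
of $N$, and only up to homeomorphism. If $N$ is $C^2$-diffeomorphic to a closed
ball, then $S$ is strictly convex near $x_0$ in the resulting coordinates.
Stretching the collar identifies $\overline\Omega_*$ with the region between two
nested convex bodies, and (2) follows by radial projection.

Under (a) alone, some deep input is unavoidable. Every smooth homotopy
$4$-sphere bounds a compact contractible smooth manifold $N$ \cite{KM}, whose
interior is homeomorphic to $\R^5$ \cite{Stallings}. Such an $N$ is the set
$\{V\le E\}$ for a potential on its double satisfying (H). Item (2) for $m=5$
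thus implies that every smooth homotopy $4$-sphere is homeomorphic to
$\mathbb S^4$.
\end{rem}

\end{document}
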